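\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nkt}{\mathcal{N}_{\kappa,\tau}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Bour's theorem and helicoidal CMC surfaces in the Bianchi-Cartan-Vranceanu spaces via a linear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53A10, 53C42}
\keywords{Helicoidal surfaces, constant mean curvature, BCV-spaces, Bour's theorem}

\begin{abstract}
We give a short, self-contained proof of the results of Caddeo, Onnis and Piu on helicoidal surfaces in the Bianchi-Cartan-Vranceanu (BCV) spaces: the Bour type theorem and the explicit description of the surfaces of constant mean curvature. We use as radial coordinate the area of a disc of the base centred on the axis. Bour's formulas then amount to solving a quadratic equation, and constant mean curvature leads to one linear differential equation with constant coefficients, which involves neither the pitch nor the bundle curvature.
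\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A surface of $\R^3$ is helicoidal if it is swept out by a curve under a one-parameter group of screw motions. Bour (1862, \cite{bour}) wrote the metric of such a surface as $du^2+U(u)^2dt^2$, in what are called \emph{natural parameters}, and found a two-parameter family of helicoidal surfaces with the same function $U$. Do Carmo and Dajczer (1982, \cite{DD}) determined the functions $U$ that give nonzero constant mean curvature (CMC). Shortly before, Kenmotsu \cite{Ken} had reduced the mean curvature equation of a rotation surface in $\R^3$ to a linear one.

S\'a Earp and Toubiana \cite{ET} carried Bour's method over to $\mathbb H^2\times\R$ and $\mathbb S^2\times\R$. Caddeo, Onnis and Piu then treated all BCV-spaces, obtaining the Bour family \cite[Theorem~3.1]{COP} and the list of its CMC members \cite[Theorem~4.3]{COP}. They compute the mean curvature in the orbit space by the Reduction Theorem of Back, do Carmo and Hsiang \cite{BCH}, and convert the result into a second order equation for $U$ containing nested radicals. After a change of variables, they integrate it separately for the space forms and for the other spaces.

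Two later works are close to our subject. Domingos, Onnis and Piu \cite{DOP} proved a Bour theorem for an arbitrary Killing field, from which they recover the BCV formulas by constructing orthogonal coordinates on the orbit space. K\"ase \cite{Ka}, again starting from the Reduction Theorem, used a first integral to classify the shapes of the helicoidal surfaces of nonzero supercritical constant mean curvature.

Our purpose is to prove both theorems of \cite{COP} directly. We replace the radius from the outset by the classical equal-area coordinate $w$ of the base. The squared length of the Killing field becomes a polynomial of degree at most two in $w$, and this gives Bour's theorem. The volume form becomes Euclidean, so the mean curvature $H$ can be read off as a divergence. When $H$ is constant we find
\[
w''+(H^2+\kappa)\,w=\text{constant},
\]
where $\kappa$ is the curvature of the base. All five cases of \cite[Theorem~4.3]{COP} come from this equation by an affine substitution. The orbital metric, the Reduction Theorem and the differential equation for $U$ are not needed.

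Several ingredients are known. The linear system \eqref{linear} extends Kenmotsu's equation. The function $y$ occurring in it is the auxiliary variable of \cite{DD,COP}, and both equations of the system, written in terms of $U$, can be recognized in the last stage of the proof in \cite{COP}. Formula \eqref{H} appears in \cite{COP,Ka}, and our constant $J$ is the energy of \cite{Ka}. The simplification lies in reaching and solving these equations in the coordinate $w$. No result of the cited papers is used in the proofs.

In Section~\ref{s2} we introduce $w$ and the natural parameters. Section~\ref{s3} contains the Bour type theorem, and Section~\ref{s4} the classification of the CMC surfaces. Throughout, surfaces are connected and $C^\infty$. As in \cite{COP}, they are considered away from the axis, and $H$ is the \emph{sum} of the principal curvatures.

\section{Helicoidal surfaces in the BCV-spaces}\label{s2}

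Let $\kappa,\tau\in\R$. In cylindrical coordinates $(r,\theta,z)$, the BCV-space $\Nkt$ is the region of $\R^3$ where $B=1+\kappa r^2/4$ is positive, with the metric
\[
g=\frac{dr^2+r^2d\theta^2}{B^2}+\Big(dz-\frac{\tau r^2}{B}\,d\theta\Big)^2 .
\]
Put $w=r^2/(2B)$ and $\rho=r/B$. In the base, the disc of coordinate radius $r$ has area $2\pi w$ and perimeter $2\pi\rho$. We have
\begin{equation}\label{w}
dw=\frac{\rho\,dr}{B},\qquad \rho^2=2w-\kappa w^2,\qquad r^2=\frac{4w}{2-\kappa w}.
\end{equation}
Thus, off the axis, $w$ is a coordinate with range $W=\{w>0:\ \kappa w<2\}$, and
\[
\frac{dw}{\rho},\qquad \rho\,d\theta,\qquad dz-2\tau w\,d\theta
\]
is an orthonormal coframe. In particular, the volume form is $dw\wedge d\theta\wedge dz$.

The screw motions of pitch $a$ are generated by the Killing field $X=\partial_\theta+a\,\partial_z$. Its components in this coframe are $(0,\rho,h)$, where $h=a-2\tau w$. Hence its length $\omega$ satisfies
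\begin{equation}\label{omega}
\omega^2=\rho^2+h^2=a^2+2\alpha w+\eps w^2,\qquad \alpha:=1-2a\tau,\quad \eps:=4\tau^2-\kappa .
\end{equation}
The fields $e_1$ and $e_2$ with components $(1,0,0)$ and $(0,-h/\omega,\rho/\omega)$ form an orthonormal basis of $X^\perp$, and
\begin{equation}\label{frame}
e_1=\rho\,\partial_w,\qquad dw(e_2)=0,\qquad d\theta(e_2)=-\frac{h}{\rho\,\omega},\qquad (dz-a\,d\theta)(e_2)=\frac{\omega}{\rho}.
\end{equation}

A \emph{helicoidal surface} of pitch $a$ is given, in the coordinates $(r,\theta,z)$, by
\begin{equation}\label{psi}
\psi(u,\theta)=(\xi_1(u),\,\theta,\,\xi_2(u)+a\theta),
\end{equation}
where $(\xi_1,\xi_2)$ is a regular curve with $\xi_1>0$. For $a=0$ it is a rotation surface. Along the surface, $w,\rho,B,h,\omega$ are functions of $u$, and a prime denotes $d/du$.

\begin{prop}\label{natural}
Let $w(u)\in W$ and $y(u)$ be smooth functions on an interval such that
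\begin{equation}\label{unit}
w'^2+y^2=\rho^2=2w-\kappa w^2,
\end{equation}
and set
\begin{equation}\label{quad}
\xi_1=\sqrt{\frac{4w}{2-\kappa w}},\qquad \xi_2=\int\frac{\omega\,y}{\rho^2}\,du,\qquad \theta_0=-\int\frac{h\,y}{\omega\,\rho^2}\,du .
\end{equation}
Then, for each $m\neq0$, the parametrization $\Psi(u,t)=\psi(u,\theta_0(u)+t/m)$ has first fundamental form $du^2+(\omega/m)^2dt^2$. After a change of the parameter $u$, every helicoidal surface arises in this way.
\end{prop}

\begin{proof}
Write $w'=\rho\cos\sigma$ and $y=\rho\sin\sigma$, with $\sigma(u)$ smooth. By \eqref{frame}, the formulas \eqref{quad} say precisely that
\begin{equation}\label{tangent}
\Psi_u=\cos\sigma\,e_1+\sin\sigma\,e_2 .
\end{equation}
Since $\Psi_t=X/m$, the first claim follows. Conversely, given $\psi$, choose $\theta_0$ with $\theta_0'=-g(\psi_u,X)/\omega^2$. Then $\Psi_u$ is nonzero and orthogonal to $X$, and its components depend only on $u$. Taking $u$ to be arc length, we get \eqref{tangent}.
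\end{proof}

\section{The Bour type theorem}\label{s3}

By Proposition~\ref{natural}, to realize the metric $du^2+U^2dt^2$ we have to solve the equation $a^2+2\alpha w+\eps w^2=m^2U^2$ for $w$. We now check that the formulas of \cite{COP} do this. Given a smooth function $U>0$ on an interval and constants $m\neq0$ and $a$, they read
\begin{equation}\label{bourf}
\left\{
\begin{aligned}
\xi_1(u)&=2\sqrt{\frac{m^2U^2-a^2}{(1+\sqrt\Delta)^2-4\tau^2m^2U^2}},\\
\xi_2(u)&=\int\frac{m\,U B}{\xi_1^2}\,R\,du,\\
\theta(u,t)&=\frac tm+\int\frac{(4\tau-a\kappa)\,\xi_1^2-4a}{4m\,U\,\xi_1^2}\,R\,du,
\end{aligned}
\right.
\end{equation}
where
\[
\Delta=\alpha^2+\eps\,(m^2U^2-a^2),\qquad B=1+\frac\kappa4\,\xi_1^2,\qquad R=\sqrt{\xi_1^2-\frac{m^4B^2U^2U'^2}{\Delta}} .
\]
We call $(m,a)$ \emph{admissible} if these expressions make sense on the interval, that is, if $\Delta$, $\xi_1$ and $B$ are defined and positive and $R$ is real and smooth. Any smooth determination of the roots $\sqrt\Delta$ and $R$ is allowed, not only the positive one.

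\begin{thm}[{\cite[Theorem 3.1]{COP}}]\label{bour}
For all admissible $(m,a)$, the helicoidal surfaces $\psi_{[U,m,a]}(u,t)=\psi(u,\theta(u,t))$ defined by \eqref{psi} and \eqref{bourf} have first fundamental form $du^2+U(u)^2dt^2$, and so are mutually isometric. Every helicoidal surface in $\Nkt$ is isometric, over any compact interval of $u$, to the members of such a two-parameter family, and the family contains rotation surfaces.
\end{thm}

\begin{proof}
Let $s=m^2U^2-a^2$. Expanding the square gives $(1+\sqrt\Delta)^2-4\tau^2m^2U^2=2(\alpha+\sqrt\Delta)-\kappa s$. Therefore
\[
B=\frac{2(\alpha+\sqrt\Delta)}{2(\alpha+\sqrt\Delta)-\kappa s},\qquad w=\frac{\xi_1^2}{2B}=\frac{s}{\alpha+\sqrt\Delta}.
\]
As $\eps s=\Delta-\alpha^2$, we get $\eps w=\sqrt\Delta-\alpha$, and then $s=w(2\alpha+\eps w)$. In other words,
\begin{equation}\label{key}
\sqrt\Delta=\alpha+\eps w,\qquad m^2U^2=a^2+2\alpha w+\eps w^2=\omega^2 .
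\end{equation}
Differentiation gives $m^2UU'=\sqrt\Delta\,w'$, so $R^2=B^2(\rho^2-w'^2)$. Thus $y=\sgn(m)R/B$ satisfies \eqref{unit}. Since $\omega=|m|U$, $\rho=\xi_1/B$ and $-4Bh=(4\tau-a\kappa)\xi_1^2-4a$, the integrals in \eqref{bourf} are those in \eqref{quad}. Proposition~\ref{natural} now gives the first claim.

By the same proposition, a given helicoidal surface has metric $du^2+U^2dt^2$ for some $U>0$. Take $a=0$ and $\sqrt\Delta>0$, and let $m\to0$. Uniformly on a compact interval, $\Delta$ and $B$ tend to $1$, while $\xi_1^2$ and $R^2$ are both $m^2U^2+O(m^4)$. So for small $m\ne 0$ all four are positive, and they remain so for all pairs near $(m,0)$. The admissible pairs therefore contain an open subset of the plane that meets the line $a=0$.
\end{proof}

\begin{rem}
Wherever the denominators in \eqref{bourf} do not vanish, the given surface is itself recovered by taking its own pitch, $m=1$, $\sqrt\Delta=\alpha+\eps w$ and $R=By$. The theorem is necessarily local in $u$: for the punctured plane in $\R^3$, where $U=u$ on $(0,\infty)$, no pair with $a\neq0$ is admissible on the whole interval.
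\end{rem}

\section{Helicoidal surfaces with constant mean curvature}\label{s4}

We describe a helicoidal surface by the pair $(w,y)$ of Proposition~\ref{natural}. By \eqref{tangent}, the field $N=-\sin\sigma\,e_1+\cos\sigma\,e_2$ is a unit normal.

\begin{prop}\label{system}
The mean curvature with respect to $N$ is the unique function $H(u)$ such that
\begin{equation}\label{linear}
y'=Hw',\qquad w''=1-\kappa w-Hy .
\end{equation}
\end{prop}

\begin{proof}
Extend $\sigma$ locally off the surface. This extends $N$ as a unit field, so $H=-\dv N$. The volume form is $dw\wedge d\theta\wedge dz$, and the coefficients of $e_1,e_2$ depend only on $w$. Hence \eqref{frame} gives $\dv e_1=d\rho/dw=(1-\kappa w)/\rho$ and $\dv e_2=0$. Consequently,
\begin{equation}\label{H}
H=(\cos\sigma\,e_1+\sin\sigma\,e_2)(\sigma)+\sin\sigma\,\dv e_1=\sigma'+\frac{1-\kappa w}{\rho}\,\sin\sigma .
\end{equation}
Now differentiate $y=\rho\sin\sigma$ and $w'=\rho\cos\sigma$, using
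\[
\rho'=(1-\kappa w)\cos\sigma,\qquad \rho\,\sigma'=H\rho-(1-\kappa w)\sin\sigma .
\]
The result is \eqref{linear}. Uniqueness holds because $w'$ and $y$ never vanish together.
\end{proof}

\subsection{The solution of the linear system}
We say that a surface has constant mean curvature $H$ if this holds for one of its two unit normals, and we put
\[
\lambda=H^2+\kappa .
\]

\begin{thm}\label{cmc}
A helicoidal surface in $\Nkt$ has constant mean curvature $H$ if and only if, for some $J\in\R$ and after a translation of $u$,
\begin{equation}\label{sol}
w(u)=
\begin{cases}
\big(k+A\sin(\sqrt\lambda\,u)\big)/\lambda, &\lambda>0,\\[2pt]
k\,u^2/2+J^2/(2k), &\lambda=0,\\[2pt]
\big(k-A\cosh(\sqrt{-\lambda}\,u)\big)/\lambda, &\lambda<0,
\end{cases}
\end{equation}
where $k=1-HJ$ and $A=\sqrt{k^2-\lambda J^2}$. Each of these functions, on any interval where it takes values in $W$, occurs for every pitch $a$.
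\end{thm}

\begin{proof}
The formulas are unchanged by $(H,J)\mapsto(-H,-J)$, so we may assume that the constant $H$ is the mean curvature with respect to $N$. The first equation in \eqref{linear} gives $y=Hw+J$ for a constant $J$. The second one and \eqref{unit} then become
\begin{equation}\label{osc}
w''+\lambda w=k,\qquad w'^2=\rho^2-(Hw+J)^2=-\lambda w^2+2kw-J^2 .
\end{equation}
Note that $k$ and $J$ cannot both vanish.

If $\lambda=0$, then $2kw=w'^2+J^2$, so $k\neq0$. After a translation $w'=ku$, which gives \eqref{sol}.

If $\lambda\neq0$, the function $v=\lambda w-k$ satisfies $v''+\lambda v=0$ and $v^2+v'^2/\lambda=A^2$. For $\lambda>0$ this means that $v=A\sin(\sqrt\lambda\,u)$, up to a translation. For $\lambda<0$ we have $A>0$, so $v=\pm A\cosh(\sqrt{-\lambda}\,u)$, up to a translation. The sign is negative because $A\geq|k|$ and $k+v=\lambda w<0$.

Conversely, the functions \eqref{sol} satisfy \eqref{osc}. So $y=Hw+J$ satisfies \eqref{unit} and \eqref{linear}, and for every $a$ the pair $(w,y)$ defines a surface of mean curvature $H$. The only other smooth solution $y$ of \eqref{unit} is $-(Hw+J)$. Indeed, the analytic function $Hw+J$ either vanishes identically or has isolated zeros of finite order, and switching between the two signs at such a zero destroys smoothness. This second solution gives mean curvature $H$ with respect to $-N$.
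\end{proof}

Together with $m^2U^2=a^2+2\alpha w+\eps w^2$, this determines $U$ in all cases. It remains to write the answer in terms of the constants of \cite{COP} (for $c_2$, see Remark~\ref{compare}):
\[
\begin{aligned}
b&=(1-2a\tau)\,[\kappa(1+2a\tau)-8\tau^2]-c^2, &\qquad b_1&=4\tau^2-2a\kappa\tau-cH,\\
b_2&=-b/(2b_1), & b_3&=4a\tau-a^2\kappa-1,\\
c_1&=1+(1-2a\tau)^2-cH, & c_2&=-c^2-4a^2(1-a\tau)^2 .
\end{aligned}
\]

\begin{thm}[{\cite[Theorem 4.3]{COP}}]\label{principal}
The surface $\psi_{[U,m,a]}$ has constant mean curvature $H$ if and only if, for some $c\in\R$ and after a translation of $u$, the function $U$ is as follows.
\begin{enumerate}
\item If $\kappa=\tau=H=0$, then $m^2U^2=u^2+a^2+c^2/4$.
\item If $\kappa=4\tau^2\neq-H^2$, then $m^2U^2=\big(c_1+\sqrt{c_1^2+c_2\lambda}\,\sin(\sqrt\lambda\,u)\big)/\lambda$.
\end{enumerate}
If $\kappa\neq4\tau^2$, then
\[
m^2U^2=\frac{F^2+b_3}{4\tau^2-\kappa},
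\]
where $F$ is the root $\sqrt\Delta$ used in \eqref{bourf} and is given by
\begin{enumerate}
\setcounter{enumi}{2}
\item $F=b_1u^2/2+b_2$, if $\kappa=-H^2$;
\item $F=\big(b_1+\sqrt{b_1^2+b\lambda}\,\sin(\sqrt\lambda\,u)\big)/\lambda$, if $\kappa>-H^2$;
\item $F=\big(b_1-\sqrt{b_1^2+b\lambda}\,\cosh(\sqrt{-\lambda}\,u)\big)/\lambda$, if $\kappa<-H^2$.
\end{enumerate}
In the last case, $b_1^2+b\lambda>0$ for every $c$.
\end{thm}

\begin{proof}
We rewrite \eqref{sol} for an affine function $f=p+qw$, with $q\neq0$. Put $c=qJ-Hp$, which runs over $\R$ as $J$ does, and
\[
\beta_1=\lambda p+qk=q+\kappa p-cH,\qquad
\beta_0=-\lambda p^2-2pqk-q^2J^2=-p\,(2q+\kappa p)-c^2 .
\]
Then $\beta_1^2+\lambda\beta_0=q^2A^2$, and the three lines of \eqref{sol} are equivalent to
\[
f=\frac{\beta_1+qA\sin(\sqrt\lambda\,u)}{\lambda},\qquad
f=\frac{\beta_1}{2}\,u^2-\frac{\beta_0}{2\beta_1},\qquad
f=\frac{\beta_1-qA\cosh(\sqrt{-\lambda}\,u)}{\lambda}.
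\]
In the first formula the sign of $q$ can be absorbed by translating $u$ by half a period. We now choose $f$ by means of \eqref{key}.

If $\eps=0$, then $\alpha^2=\Delta\neq0$, and we take $f=m^2U^2=a^2+2\alpha w$. This gives $(\beta_1,\beta_0)=(c_1,c_2)$. Here $\lambda=H^2+4\tau^2\geq0$, and we obtain (1) and (2).

If $\eps\neq0$, we take $f=\sqrt\Delta=\alpha+\eps w$. This gives $(\beta_1,\beta_0)=(b_1,b)$ and $\eps m^2U^2=f^2-\alpha^2+\eps a^2=f^2+b_3$, hence (3) and (4). Finally, $\lambda<0$ forces $\kappa<0$, so $q=\eps>0$. As $A>0$ too, we have $qA=\sqrt{b_1^2+b\lambda}>0$, which gives (5) and the last assertion.
\end{proof}

\begin{rem}\label{compare}
The statement above differs in three details from the one printed in the arXiv version of \cite{COP}.
\begin{itemize}
\item[i)] There the factor $1-a\tau$ in $c_2$ is not squared. This is a misprint: the expanded formula for $U^2$ in the proof given there agrees with our value.
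\item[ii)] Case (5) is given there a second alternative, with $\sinh$ in place of $\cosh$, for $b_1^2+b\lambda<0$. We have shown that this never occurs.
\item[iii)] The equality $\sqrt\Delta=F$ appears there only in the proof, but it cannot be omitted. Take $\kappa=H=c=0$, $\tau=1/2$, $a=2$ and $0<u<\sqrt2$, so that $F=u^2/2-1$. The root $\sqrt\Delta=F$ gives $w=u^2/2$, a minimal surface. The root $\sqrt\Delta=-F$ gives a surface with the same $U$ and with $w=2-u^2/2$, which is not minimal by \eqref{linear}.
\end{itemize}
Theorem~\ref{cmc} also covers the points where $\Delta=0$, at which \eqref{bourf} is not defined.
\end{rem}

\begin{rem}
The equation $w'=\rho\cos\sigma$ and \eqref{H} also describe the unit speed curves of geodesic curvature $H$ in the base, whose metric is $dw^2/\rho^2+\rho^2d\theta^2$. For rotation surfaces in $\R^3$, compare \cite{Ken2}. This explains the three lines of \eqref{sol}. They correspond to circles, to horocycles or Euclidean lines, and to hyperbolic geodesics and their equidistant curves.
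\end{rem}

\begin{ex}
For $\kappa=H=0$ we have $y=J$ and $\xi_1^2=2w=u^2+J^2$, for all $\tau$ and $a$. In $\R^3$ this gives $m^2U^2=u^2+J^2+a^2$, the classical family joining the catenoid ($a=0$) to the helicoid ($J=0$). In the Heisenberg space with $\tau=1/2$, the choice $a=1/2$ and $J=m=1$ gives $U=(u^2+2)/2$ and $\xi_2=(u+\arctan u)/2$. This is the helicoidal catenoid of \cite[Example~2]{COP}.
\end{ex}

\begin{thebibliography}{9}

\bibitem{BCH} A.~Back, M.P.~do Carmo, W.Y.~Hsiang.
On some fundamental equations of equivariant Riemannian geometry.
{\em Tamkang J. Math.} 40 (2009), 343--376.

\bibitem{bour} E.~Bour.
Th\'eorie de la d\'eformation des surfaces.
{\em Journal de l'\'Ecole Polytechnique}, XXXIX Cahier (1862), 1--148.

\bibitem{COP} R.~Caddeo, I.I.~Onnis, P.~Piu.
Bour's theorem and helicoidal surfaces with constant mean curvature in the Bianchi-Cartan-Vranceanu spaces.
arXiv:2102.00873 (2021).

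\bibitem{DD} M.P.~do Carmo, M.~Dajczer.
Helicoidal surfaces with constant mean curvature.
{\em T\^ohoku Math. J.} 34 (1982), 425--435.

\bibitem{DOP} I.~Domingos, I.I.~Onnis, P.~Piu.
The Bour's theorem for invariant surfaces in three-manifolds.
arXiv:2306.03837 (2023).

\bibitem{Ka} P.~K\"ase.
Screw motion surfaces of constant mean curvature in homogeneous 3-manifolds.
arXiv:2203.10968 (2022).

\bibitem{Ken} K.~Kenmotsu.
Surfaces of revolution with prescribed mean curvature.
{\em T\^ohoku Math. J.} 32 (1980), 147--153.

\bibitem{Ken2} K.~Kenmotsu.
Surfaces of revolution with periodic mean curvature.
{\em Osaka J. Math.} 40 (2003), 687--696.

\bibitem{ET} R.~S\'a Earp, E.~Toubiana.
Screw motion surfaces in $\mathbb H^2\times\R$ and $\mathbb S^2\times\R$.
{\em Illinois J. Math.} 49 (2005), 1323--1362.

\end{thebibliography}

\end{document}
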